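# A Sharp Threshold for Almost Envy-free Repeated Matching in Two-sided Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two groups of $n$ agents with additive preferences over each other are matched again and again, and the accumulated matches should be fair to both groups at every moment. Gollapudi, Kollias and Plaut achieved this for symmetric binary valuations and asked what is possible in general. We show that the answer has a sharp threshold. For every $\alpha<1/2$ there is a constant $c$, independent of the market, such that every market with static additive valuations has an infinite sequence of perfect matchings that is $\alpha$-approximately envy-free up to $c$ matches for both sides after every single match. After $O(n)$ rounds, the same sequence stays within a constant factor of each side's optimal Nash welfare. For every $\alpha\in(1/2,1)$, the best possible $c$ is $\Theta(\log n)$. More generally, the two sides can be promised factors $\alpha$ and $\beta$ with constant $c$ if $\alpha+\beta<1$, and cannot if $\alpha+\beta>1$. In particular, EF1-over-time is impossible in general.

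## 1 Introduction

A platform that pairs workers with employers, or drivers with riders, makes each match on behalf of two people. When only one side has preferences, envy is easy to control by letting that side take turns choosing. When both sides have preferences, each choice also changes a bundle on the other side and may create envy there.

Gollapudi, Kollias and Plaut [10] studied this problem for repeated matching. They showed that envy-freeness up to one match (EF1) can be maintained after every round if valuations are binary and each pair of agents agrees on the value of their match. Their primary open question was whether EF1 can be maintained after every match for general additive valuations. Behind it lies a broader question: how much fairness can both sides be promised at all times, with no assumption that their interests agree?

### 1.1 Fairness notions

We use two standard relaxations. An agent may disregard $c$ matches in the bundle she compares herself to, and her own bundle need only be worth an $\alpha$ fraction of the rest. We call this $\alpha$-EF$c$. We write $(\alpha,\beta)$-EF$c$ when the factor is $\alpha$ on one side and $\beta$ on the other.

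In [10] there are two models of time. *Over time*, matches are made one by one and fairness is required after each. *Over rounds*, each step is a perfect matching. Our positive results meet both requirements at once, and our impossibility result applies to each.

### 1.2 Our results

**Constant guarantees for all additive valuations.** Our main result is that whenever $\alpha+\beta<1$, there is a constant $c$ for which $(\alpha,\beta)$-EF$c$ can be maintained forever (Theorem 3.1). The constant depends neither on $n$ nor on the valuations, whose values may span any range. The same schedule approximates the optimal Nash welfare of each side, even when that optimum ignores the other side.

**Counterexamples.** If $\alpha+\beta>1$, then $c=\Omega(\log n)$ is necessary, even for $\{0,1\}$ valuations (Theorem 4.1). Thus $1/2$ is the exact threshold for a common factor. The case $\alpha=\beta=1$ answers the question of [10] in the negative.

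**Beyond the threshold.** A simple random schedule achieves $c=O(\log n)$ for all $\alpha,\beta<1$ (Theorem 5.1). For fixed $\alpha,\beta\in(0,1)$, this gives the following picture.

| Factors | Smallest $c$ that can always be guaranteed |
|---|---|
| $\alpha+\beta<1$ | $O(1)$ |
| $\alpha+\beta>1$ | $\Theta(\log n)$ |

Our valuations are static, and the main result is an existence theorem. We do not settle the boundary $\alpha+\beta=1$.

### 1.3 Related work

#### 1.3.1 Fair division

Repeated matching with one-sided preferences has been studied for a fixed horizon [5] and with requirements after every round [1, 15]. Temporal fair division likewise asks for fairness on every prefix of a sequence of goods [7, 16]. In these models the goods have no preferences.

#### 1.3.2 Matching markets

Besides its main theorem, [10] obtains EF1-over-time for a larger class of binary valuations and for markets with two agents on one side. Freeman, Micha and Shah [8] study two-sided EF$c$ in a one-shot model where no pair is matched twice. They show that an ordinal strengthening of EF1 can be unattainable, but is attainable when each side has a common ranking. Igarashi et al. [14] treat many-to-one markets. Tröbst and Vazirani [18] show that two-sided markets need not have an envy-free and Pareto optimal lottery. We know of no earlier approximate envy-freeness guarantee, with parameters independent of $n$, that holds at all times for general valuations on both sides.

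#### 1.3.3 Techniques

Our equilibrium builds on the pseudo-market of Hylland and Zeckhauser [13] and the price player of Arrow and Debreu [2]. Certifying approximate envy-freeness by prices, and treating expensive items separately, are ideas from [3, 6]. Two of our rounding tools adapt the arguments of Beck and Fiala [4] and Shmoys and Tardos [17]. The third combines a theorem of Haxell [11] with a separation of scales in the spirit of Gács [9].

Section 2 gives the model. Section 3 proves the main theorem, Section 4 the lower bound, and Section 5 the logarithmic upper bound.

## 2 Model

The two sides are $N$ and $M$, with $|N|=|M|=n$. As in [10], a smaller side can be padded with dummy agents. The *partners* of an agent are the agents on the other side. Agent $i$ has a value $v_i(j)\ge0$ for each partner $j$.

A *matching* $X$ is a bipartite multigraph between $N$ and $M$. The *bundle* $X_i$ is the multiset of neighbors of $i$, which we identify with its vector of multiplicities. For a function $f$ and a vector $y$ on the same side, write
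$$f\cdot y=\sum_j f(j)y(j),\qquad |y|=\sum_j y(j),\qquad \operatorname{avg}f=\frac1n\sum_j f(j).$$
Valuations are additive, so $v_i(Z)=v_i\cdot Z$ for every bundle $Z$.

**Definition 2.1.** A matching $X$ is *$(\alpha,\beta)$-EF$c$* if, for all $i,i'\in N$, we can delete at most $c$ matches from $X_{i'}$ to obtain a bundle $Z$ with $v_i(X_i)\ge\alpha\,v_i(Z)$, and the same holds on $M$ with $\beta$ in place of $\alpha$.

**Definition 2.2.** A *schedule* is an infinite sequence of single matches. It is *in rounds* if it is a concatenation of perfect matchings. It is *$(\alpha,\beta)$-EF$c$-over-time* if each of its prefixes forms an $(\alpha,\beta)$-EF$c$ matching.

As observed in [10], a round adds only one match to each bundle. Hence a schedule in rounds that is $(\alpha,\beta)$-EF$c$ at the end of every round is $(\alpha,\beta)$-EF$(c+1)$-over-time.

## 3 Constant guarantees for general additive valuations

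**Theorem 3.1.** *Let $\alpha,\beta>0$ with $\alpha+\beta<1$. There is a constant $c=c(\alpha,\beta)$ such that every market has a schedule in rounds with the following properties.*

1. *The schedule is $(\alpha,\beta)$-EF$c$-over-time.*
2. *Let $X$ be its matching after $T\ge cn$ rounds, and let $X'$ be any union of $T$ perfect matchings. Then every agent with $v_i\not\equiv0$ has $v_i(X_i)>0$, and for each side $S$,*
$$\sum_{i\in S:\ v_i\not\equiv0}\frac{v_i(X'_i)}{v_i(X_i)}\le cn.$$

By the AM–GM inequality, if no valuation is identically zero, then Property 2 says that the geometric mean of each side's utilities is within a factor $c$ of the best possible.

Sections 3.1 and 3.2 describe the construction. Section 3.3 finds fractional matchings, Sections 3.4 and 3.5 round them, and Section 3.6 completes the proof.

### 3.1 Setup

Fix weights $\omega_N>\alpha$ and $\omega_M>\beta$ with sum 1, and let $\omega_i$ be the weight of agent $i$'s side. Choose $0<\varepsilon\le1/100$ with $\omega_N-75\varepsilon\ge\alpha$ and $\omega_M-75\varepsilon\ge\beta$. Put
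$$\eta_m=\varepsilon(1+\varepsilon)^m,\qquad \Lambda=6r+1,$$
where $r\ge1$ is an integer large enough that $\eta_r\ge2\Lambda+1$. Such an $r$ exists because $\eta_r$ grows exponentially. Throughout this section, a *constant* depends only on $\alpha$ and $\beta$.

The construction has phases $k=1,\dots,k^*$. Phase $k$ has size $t_k=4^{k-1}t_1$ and price threshold $\tau_k=\delta t_k$. The constants $t_1$, $\delta$ and $R$ will be fixed later. There are three steps.

1. Find prices and a fractional matching $x^k$ for all phases simultaneously.
2. Round $t_kx^k$ to a $t_k$-regular matching $Y^k$.
3. Play $R$ copies of $Y^1$, then $R$ copies of $Y^2$, and so on.

### 3.2 Proof intuition

**Each side chooses part of the matching.** All agents on a side choose their favorite fractional bundle from a common menu. Suppose the bundle that an agent receives through the *other* side's choices also lies, approximately, in her menu. Mix the two sides' choices with weights $\omega_N$ and $\omega_M$. Then agent $i$ gets at least an $\omega_i$ fraction of her best value on the menu, and no bundle on her side is much better than that value.

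**The menu has few constraints.** A menu containing only the uniform bundle has this property. But it needs $n$ constraints, too many to preserve in rounding. We want a constant number of linear constraints, which we call *tests*. To make the other side's choices respect a test, we add a test to their menu. That test must in turn be respected by the first side, and so on. Letting the tolerance grow by a factor $1+\varepsilon$ at each step ends this regress after $r$ steps.

**Expensive matches must not accumulate.** Partners priced above $\tau_k$ are too coarse to round accurately, so we delete them when comparing bundles. Each phase gives an agent only a constant number of them. However, a partner can stay expensive for about $\log n$ phases, and we can afford only $c$ deletions in total. We therefore round the long-lasting expensive matches of all phases together, so that their lifetimes never overlap in any bundle.

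### 3.3 A constant number of tests supports an equilibrium

A *fractional matching* $x$ consists of numbers $x_i(j)=x_j(i)\ge0$ for $i\in N$ and $j\in M$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to 1 on $[0,1]$ and equal to 0 on $[2,\infty)$. Given prices $p^k$, define the truncated valuation
$$u_i^k(j)=v_i(j)\,\chi\big(p^k(j)/\tau_k\big).$$

**Lemma 3.2.** *Let $\tau_1,\dots,\tau_{k^*}>0$. For every phase $k$ there are prices $p^k(j)\ge1$ for all agents $j$, a fractional matching $x^k$, and $2r+2$ real functions on each side, called tests, with the following properties.*

*(a) On each side, $\operatorname{avg}p^k\le\Lambda$, the function $p^k/\Lambda$ is a test, and every test $\phi$ satisfies $|\phi|\le p^k$ pointwise. For $k<k^*$, we have $p^k/2\le p^{k+1}\le2p^k$.*

*(b) Every agent $i$ has $1-2\varepsilon\le|x_i^k|\le1+2\varepsilon$ and $p^k\cdot x_i^k\le(1+2\varepsilon)\Lambda$.*

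*(c) For every agent $i$ there are a number $V_i^k\ge0$ and a linear combination $q_i^k=\sum_\phi\lambda_\phi\phi$ of the tests on her partners such that*
$$u_i^k\le q_i^k,\qquad \sum_\phi|\lambda_\phi|\le V_i^k/\varepsilon,\qquad \operatorname{avg}q_i^k\le V_i^k,\qquad u_i^k\cdot x_i^k\ge\omega_iV_i^k,$$
*and $q_i^k\cdot x_{i'}^k\le(1+\varepsilon)V_i^k$ for every $i'$ on her side.*

*Proof.* On each side, the tests of phase $k$ are $\phi^k_{b,m}$, for $b\in\{0,1\}$ and $0\le m\le r$. Those with $m\ge1$ are variables, ranging over the set $\{\phi:\operatorname{avg}|\phi|\le1\}$. They determine
$$p^k=1+\sum_{k'=1}^{k^*}2^{-|k-k'|}\sum_{b}\sum_{m=1}^r|\phi^{k'}_{b,m}|,\qquad \phi^k_{0,0}=1,\qquad \phi^k_{1,0}=p^k/\Lambda.$$
Since $\sum_{k'}2^{-|k-k'|}\le3$, property (a) holds, and every test has $\operatorname{avg}|\phi|\le1$. We now omit the superscript $k$.

The *menu* of agent $i$ is the set of vectors $y\ge0$ on her partners that satisfy
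$$|\phi_{b,m}\cdot y-\operatorname{avg}\phi_{b,m}|\le\eta_m\quad\text{for all }b,m.$$
It is compact and convex, and is the same for all agents on her side. The uniform vector with entries $1/n$ satisfies all these inequalities strictly. Hence the menu varies continuously with the tests.

For each phase and agent $i$, introduce a further variable $y_i\in[0,2]^n$. Let $z_j(i)=y_i(j)$, so that $z_j$ is the bundle $j$ receives through her partners' choices. Using the tests on $j$'s partners, define
$$e_{b,m}(j)=\phi_{b,m}\cdot z_j-\operatorname{avg}\phi_{b,m}.$$
Consider the following best responses, in all phases and on both sides.

- The vector $y_i$ maximizes $u_i\cdot y$ over the menu of $i$.
- For $0\le m<r$, the test $\phi_{b,m+1}$ maximizes $\operatorname{avg}(\phi\,e_{b,m})$ subject to $\operatorname{avg}|\phi|\le1$.

These correspondences have nonempty convex values, and they have closed graphs by Berge's maximum theorem. Kakutani's theorem gives a point at which all variables are best responses.

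We claim that at this point
$$|e_{b,m}(j)|\le(1+\varepsilon)\eta_m\quad\text{for all }j,b,m.\tag{1}$$
First let $m<r$. Let $\psi$ be the test $\phi_{b,m+1}$ on a side $S$, and let $\phi$ be the test $\phi_{b,m}$ on the other side. Since $\psi$ is a best response,
$$\max_{j\in S}|e_{b,m}(j)|=\frac1n\sum_{j\in S}\psi(j)e_{b,m}(j)=\frac1n\sum_{i\notin S}\phi(i)\big(\psi\cdot y_i-\operatorname{avg}\psi\big)\le\eta_{m+1}.$$
The last step uses $\operatorname{avg}|\phi|\le1$ and the fact that each $y_i$ is on its menu. This proves (1) for $m<r$. The case $(b,m)=(1,0)$ gives $p\cdot z_j\le2\Lambda$. Therefore
$$|e_{b,r}(j)|\le p\cdot z_j+1\le2\Lambda+1\le\eta_r,$$
which proves (1) for $m=r$.

Set $x_i=\omega_iy_i+(1-\omega_i)z_i$. This is a fractional matching, because $x_i(j)=\omega_iy_i(j)+\omega_jy_j(i)$. By (1), every $x_i$ satisfies the menu inequalities with tolerances $(1+\varepsilon)\eta_m$. The two tests with $m=0$ give (b).

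Finally, let $V_i=u_i\cdot y_i$, so that $u_i\cdot x_i\ge\omega_iV_i$. Linear programming duality for the maximization defining $y_i$ gives a function $q_i=\sum\lambda_{b,m}\phi_{b,m}$ with $q_i\ge u_i\ge0$ and
$$V_i=\operatorname{avg}q_i+\sum|\lambda_{b,m}|\eta_m.$$
Both terms are nonnegative and $\eta_m\ge\varepsilon$. So $\operatorname{avg}q_i\le V_i$ and $\sum|\lambda_{b,m}|\le V_i/\varepsilon$. For $i'$ on the same side as $i$,
$$q_i\cdot x_{i'}\le\operatorname{avg}q_i+(1+\varepsilon)\sum|\lambda_{b,m}|\eta_m\le(1+\varepsilon)V_i.\qquad\square$$

Properties (a) and (c) give a bound that we will use often:
$$u_i^k(j)\le V_i^k\,p^k(j)/\varepsilon.\tag{2}$$

### 3.4 Three rounding tools

The lemmas in this subsection do not refer to the market. The first is a standard iterated rounding argument [4]. A *line* of a matrix is a row or a column, and $\|\cdot\|$ is the maximum norm.

**Lemma 3.3.** *Let $w$ be a nonnegative matrix with integer line sums. For each line $i$, let $f_i$ map its positions to $[-1,1]^s$. Then there is a nonnegative integer matrix $Y$ with the same line sums such that $\|f_i\cdot(Y_i-w_i)\|\le2s+1$ for every line $i$.*

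*Proof.* Call a nonintegral entry *floating*. A line with a floating entry has at least two. Call a line *busy* if it has at least $2s+2$.

We perturb the floating entries while preserving the sum of each line that contains one, and the $s$ coordinates of $f_i\cdot w_i$ for each busy line. Each entry lies in two lines, so there are at least as many floating entries as equations. The equations for the row and column sums are linearly dependent, so a nonzero perturbation exists. Follow it until some floating entry becomes an integer, and repeat.

Every entry stays between its original floor and ceiling. Once a line is no longer busy, at most $2s+1$ of its entries change, each by at most 1. $\square$

The second lemma splits a fractional bundle into unit pieces that can be rounded arbitrarily. It extends the sorting idea of [17] to vectors.

**Lemma 3.4.** *For every $s$ and $\gamma>0$ there is a number $E$ with the following property. Let $w\ge0$ be a vector on a finite set $J$ with $|w|=t$ an integer, and let $f:J\to[-1,1]^s$. Then $w$ is a sum of probability vectors $\mu_1,\dots,\mu_t$ such that every choice of elements $j_h\in\operatorname{supp}\mu_h$ satisfies*
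$$\Big\|\sum_hf(j_h)-f\cdot w\Big\|\le E+\gamma\sum_jw(j)\|f(j)\|.$$

*Proof.* Say that $j$ has *scale* $g\ge0$ if $2^{-g-1}<\|f(j)\|\le2^{-g}$. Divide $[-2^{-g},2^{-g}]^s$ into $E_0=\lceil4/\gamma\rceil^s$ cubes of side at most $\gamma2^{-g-1}$. The *type* of $j$ consists of its scale and the cube containing $f(j)$. Elements with $f(j)=0$ form one more type.

Lay the mass of $w$ along $[0,t]$ type by type, in order of increasing scale, with the zero type last. Cut it into unit pieces $\mu_h$.

A piece within a single type contributes error at most $\gamma\sum_j\mu_h(j)\|f(j)\|$. A piece meeting several types contributes at most $2\cdot2^{-g}$, where $g$ is the scale of its first type. That type ends inside the piece, so it plays this role only once. Hence such pieces contribute at most $E=4E_0$ in total. $\square$

The third lemma keeps expensive matches from accumulating. It uses Haxell's theorem [11]: if a graph has maximum degree at most $\Delta\ge1$ and its vertices are partitioned into parts of size at least $2\Delta$, then some independent set contains one vertex from each part.

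**Lemma 3.5.** *For every $A$ there is an integer $d_1\ge2$ with the following property. Consider finitely many requests. Each request $\rho$ has a probability vector $\mu_\rho$ on a finite set $J$ and an interval $I_\rho$ of at least $d_1$ consecutive integers. Suppose that for all $j\in J$, all integers $k$ and all $d\ge d_1$,*
$$\sum_{\rho:\ \min I_\rho=k,\ |I_\rho|\ge d}\mu_\rho(j)\le A\,2^{-d}.\tag{3}$$
*Then each request $\rho$ can be assigned an element of $\operatorname{supp}\mu_\rho$ so that requests assigned the same element have disjoint intervals.*

*Proof.* Take $d_1$ even and large enough that, for all $d\ge d_1$,
$$2^{d/2}\ge A\qquad\text{and}\qquad 2^{d/2}\ge5d^5\,2^{\sqrt d\log_2d}.\tag{4}$$
Put $d_{g+1}=d_g^2$ and $B_g=2^{d_g/2}$. A request has *class* $g$ if $d_g\le|I_\rho|<d_{g+1}$.

*Lists.* By (3) and (4), the class-$g$ requests with a given starting point put total mass at most $1/B_g$ on each element. So the supports of any $a$ of them cover at least $aB_g$ elements. By Hall's theorem, these requests have pairwise disjoint lists $J_\rho\subseteq\operatorname{supp}\mu_\rho$ of size $B_g$. An *option* of $\rho$ is a pair $(\rho,j)$ with $j\in J_\rho$. It occupies the *cells* $\{j\}\times I_\rho$ in $J\times\mathbb Z$. We must choose one option per request so that no cell is occupied twice.

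*Distances.* Let $G_g$ be the graph on cells in which two cells are adjacent if both lie in the rectangle $J_\rho\times I_\rho$ of some request of class at most $g$. In particular, $G_0$ has no edges. A cell lies in at most $d_g^2$ rectangles of class $g$, at most one for each starting point. Each of these has at most $B_gd_g^2$ cells. So the maximum degree of $G_g$ is at most $g\,d_g^4B_g<2^{d_g}$.

Put $a_g=2^{g-1}-1$. Then $a_{g+1}=2a_g+1$ and $a_g\le\log_2d_g$. A ball of radius $a_g$ in $G_{g-1}$ therefore has at most
$$b_g=2^{\sqrt{d_g}\log_2d_g}$$
cells. The second coordinate of each of these cells differs from that of the center by at most $a_gd_g\le d_g^2$.

Say that two options *$g$-clash* if they occupy cells at distance at most $a_g$ in $G_{g-1}$. A $g$-clash is also a $(g+1)$-clash.

*Choosing options.* We treat the classes in decreasing order and maintain the following invariant: after class $g$ has been treated, no two chosen options $g$-clash.

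Suppose all classes above $g$ have been treated, and let $\rho$ have class $g$. At most one chosen option $g$-clashes with options of $\rho$. Indeed, the rectangle of $\rho$ is a clique in $G_g$. Two such chosen options would be at distance at most $2a_g+1=a_{g+1}$ in $G_g$, contradicting the invariant.

If there is such a chosen option, only its cells whose second coordinate is within $d_g^2$ of $I_\rho$ can cause a clash. There are at most $3d_g^2$ of these cells. So it $g$-clashes with at most $3d_g^2b_g$ options of $\rho$, and we discard those. By (4), every class-$g$ request keeps at least $2d_g^4b_g$ options.

A class-$g$ option occupies at most $d_g^2$ cells, and each cell is occupied by at most $d_g^2$ class-$g$ options. So each class-$g$ option $g$-clashes with at most $d_g^4b_g$ others of its class. By Haxell's theorem, we can choose one remaining option for each class-$g$ request without any $g$-clash. This preserves the invariant.

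At the end, no two chosen options 1-clash, which means that they share no cell. $\square$

### 3.5 All phases can be rounded together

We now fix the remaining parameters of the equilibrium. Let $s=2r+4$ and $\gamma=\varepsilon^2/(4\Lambda)$. Take $E\ge2s+1$ as in Lemma 3.4, and set
$$\delta=\frac{\varepsilon^2}{2E},\qquad t_1=\Big\lceil\frac{2\Lambda}{\varepsilon\delta}\Big\rceil,\qquad A=\frac{4\Lambda}{\delta}.$$
Take $d_1$ as in Lemma 3.5. All of these are constants. Let $k^*$ be any integer with $\tau_{k^*}\ge\Lambda n$, and apply Lemma 3.2.

The *level* $\ell(j)$ of an agent $j$ is the first phase $k$ with $p^k(j)\le\tau_k$. It exists because prices never exceed $\Lambda n$. By Lemma 3.2(a), the ratio $p^k(j)/\tau_k$ falls by a factor of at least 2 from each phase to the next. Hence
$$p^k(j)\le2^{\ell(j)-k}\tau_k\ \text{ if }k\ge\ell(j),\qquad p^k(j)>2^{\ell(j)-k-1}\tau_k\ \text{ if }k<\ell(j).\tag{5}$$

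In phase $k$, agent $j$ is *cheap* if $\ell(j)\le k$ and *expensive* otherwise. She is *very expensive* if $\ell(j)\ge k+d_1$ and *ordinary* otherwise. Note that $u_i^k=v_i$ on cheap partners and $u_i^k=0$ on very expensive partners.

**Lemma 3.6.** *There are a constant $D$ and $t_k$-regular matchings $Y^k$, for $k\le k^*$, with the following properties. Let $C_i^k$ be the part of $Y_i^k$ that is cheap in phase $k$. For all agents $i,i'$ on the same side:*

*(i) $v_i(Y_i^k)\ge(\omega_i-7\varepsilon)t_kV_i^k$.*

*(ii) $v_i(C_{i'}^k)\le(1+66\varepsilon)t_kV_i^k$ and $p^k\cdot C_{i'}^k\le3\Lambda t_k$.*

*(iii) For every integer $h$, the bundles $Y_i^k$ with $k\le h$ together contain at most $D$ matches with partners of level greater than $h$.*

*Proof.* We omit the index $k$ when discussing a single phase.

*Preparation.* We have $\tau\ge2\Lambda/\varepsilon$. By Lemma 3.2(a) and (b), each side has at most $\varepsilon n$ expensive agents, and each $x_i$ puts mass at most $\varepsilon$ on expensive partners. Let $w_i$ be the restriction of $(1-5\varepsilon)tx_i$ to ordinary partners. Then
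$$(1-8\varepsilon)t\le|w_i|\le(1-3\varepsilon)t.\tag{6}$$

For an agent $i$ and an ordinary partner $j$, define $f_i(j)\in\mathbb R^s$ to have the following coordinates:

- $\phi(j)\,\mathbf 1[j\text{ cheap}]/\tau$, for each of the $2r+2$ tests $\phi$ on $j$'s side;
- $\mathbf 1[j\text{ expensive}]$;
- $\varepsilon u_i(j)/(2\tau V_i)$, taken to be 0 if $V_i=0$.

By Lemma 3.2(a), inequality (2), and the fact that $u_i(j)=0$ when $p(j)\ge2\tau$,
$$\|f_i(j)\|\le\min\{1,\ p(j)/\tau\}.$$

*Very expensive agents.* For each very expensive agent $i$, add mass uniformly over her ordinary partners to turn $w_i$ into a vector $\hat w_i$ of total mass $t$. By (6), each entry grows by at most $16\varepsilon t/n$. Split $\hat w_i$ into $t$ probability vectors by Lemma 3.4, applied with $f_i$. Make each of them a request with interval $\{k,\dots,\ell(i)-1\}$.

These requests satisfy (3). Indeed, fix an agent $j$ who is ordinary in phase $k$. By (5), a phase-$k$ request whose interval has length at least $d$ comes from an agent priced above $2^{d-1}\tau$. So the total mass that such requests put on $j$ is at most
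$$\frac{t\,(p\cdot x_j+16\varepsilon\Lambda)}{2^{d-1}\tau}\le\frac{2\Lambda}{2^{d-1}\delta}=A\,2^{-d}.$$

Apply Lemma 3.5 once, to the requests of all phases. For each phase-$k$ request, add to $Y^k$ a match between its owner and the agent assigned to it. Every very expensive agent now has exactly $t$ matches in that phase. Every ordinary agent $i$ has $\nu_i\le1$ matches in it, because the intervals of all phase-$k$ requests contain $k$.

*Ordinary agents.* For ordinary $i$, put $\sigma_i=t-\nu_i-|w_i|$. By (6) and $\varepsilon t\ge1$, we have $2\varepsilon t\le\sigma_i\le8\varepsilon t$.

These numbers have the same sum on both sides. To see this, let $L$ be the number of very expensive agents in the whole market. On either side, the numbers $t-\nu_i$ sum to $t(n-L)$, and the numbers $|w_i|$ sum to the total mass between ordinary agents. Call the common sum $\sigma$. Since each side has at least $n/2$ ordinary agents, $\sigma\ge\varepsilon tn$.

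For ordinary $i$ and $j$ on opposite sides, set
$$\hat w_i(j)=w_i(j)+\sigma_i\sigma_j/\sigma.$$
This matrix has integer line sums $t-\nu_i$. Round it by Lemma 3.3 and add the result to $Y^k$. Now $Y^k$ is $t$-regular.

*Error bounds.* For every agent $i$ and every ordinary partner $j$,
$$(1-5\varepsilon)t\,x_i(j)\le\hat w_i(j)\le t\,x_i(j)+64\varepsilon t/n.\tag{7}$$
In particular, $p\cdot\hat w_i\le(1+66\varepsilon)\Lambda t\le2\Lambda t$. Let $Y_i^\circ$ be the part of $Y_i$ consisting of ordinary partners. Lemma 3.4 for very expensive $i$, and Lemma 3.3 for ordinary $i$, give
$$\|f_i\cdot(Y_i^\circ-\hat w_i)\|\le E+\gamma\,\frac{p\cdot\hat w_i}{\tau}\le E+\frac{2\gamma\Lambda}{\delta}=\frac{\varepsilon^2}{\delta}.\tag{8}$$

For (i), use the last coordinate of (8), together with (7) and Lemma 3.2(c):
$$v_i(Y_i)\ge u_i\cdot Y_i^\circ\ge u_i\cdot\hat w_i-2\varepsilon tV_i\ge(1-5\varepsilon)\omega_itV_i-2\varepsilon tV_i\ge(\omega_i-7\varepsilon)tV_i.$$

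For (ii), inequality (8) says that each test takes the same value on $C_{i'}$ as on the cheap part of $\hat w_{i'}$, up to an error of $\varepsilon^2t$. Since $q_i\ge0$ and $\sum|\lambda_\phi|\le V_i/\varepsilon$,
$$v_i(C_{i'})\le q_i\cdot C_{i'}\le q_i\cdot\hat w_{i'}+\varepsilon tV_i\le t\,q_i\cdot x_{i'}+64\varepsilon t\operatorname{avg}q_i+\varepsilon tV_i\le(1+66\varepsilon)tV_i.$$
The test $p/\Lambda$ similarly gives $p\cdot C_{i'}\le2\Lambda t+\varepsilon^2\Lambda t\le3\Lambda t$.

For (iii), inequality (8) shows that $Y_i^\circ$ has at most $p\cdot\hat w_i/\tau+\varepsilon^2/\delta\le3\Lambda/\delta$ matches with expensive partners. An ordinary partner in phase $k$ has level less than $k+d_1$. So at most $d_1$ phases $k\le h$ contribute ordinary partners of level greater than $h$.

Every match of $i$ with a very expensive partner comes from a request assigned to $i$. That match is counted in (iii) exactly when the request's interval contains $h$. By Lemma 3.5, there is at most one such request. Thus $D=1+3\Lambda d_1/\delta$ suffices. $\square$

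### 3.6 Putting it all together

*Proof of Theorem 3.1.* Choose constant integers $R\ge24\Lambda/\varepsilon^2$ and $H\ge1$ with $2^H\ge2D\delta/\varepsilon^2$. A regular bipartite multigraph is a union of perfect matchings. So we can play $R$ copies of $Y^1$, then $R$ copies of $Y^2$, and so on through $Y^{k^*}$, one perfect matching at a time.

We show that this finite sequence has both properties, with a constant $c$ independent of $k^*$. This is enough. Both properties are conditions on prefixes, each step has finitely many possible matches, and $k^*$ can be arbitrarily large. König's infinity lemma then gives an infinite schedule.

**Fairness.** Consider any moment, with current matching $X$. Suppose a copy of $Y^{K+1}$ is being played. If $K=0$, every bundle has at most $Rt_1$ matches, and we can delete them all. So assume $K\ge1$, and fix agents $i,i'$ on the same side.

Let $W$ be the sum of $t_kV_i^k$ over all copies of the matchings $Y^k$ played before the current copy. By Lemma 3.6(i),
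$$v_i(X_i)\ge(\omega_i-7\varepsilon)W,\qquad W\ge Rt_KV_i^K.\tag{9}$$
We divide $X_{i'}$ into three parts, according to whether each partner was cheap in the phase in which the match was made.

*Cheap matches from earlier copies.* By Lemma 3.6(ii), these are worth at most $(1+66\varepsilon)W$ to $i$.

*Cheap matches from the current copy.* By Lemmas 3.2(a) and 3.6(ii), their total price under $p^K$ is at most $6\Lambda t_{K+1}=24\Lambda t_K$. Delete those whose partner is expensive in phase $K$. There are at most $24\Lambda/\delta$ of them. By (2), the rest are worth at most
$$24\Lambda t_KV_i^K/\varepsilon\le\varepsilon W.$$

*Expensive matches.* Such a match was made in a phase $k\le K+1$ with a partner $j$ of level $\ell(j)>k$. Delete it if $\ell(j)>K-H$. In that case $k\le h<\ell(j)$ for some $h\in\{K-H,\dots,K+1\}$. So Lemma 3.6(iii) bounds the number of deletions by $R(H+2)D$.

For each level $\ell\le K-H$, Lemma 3.6(iii) with $h=\ell-1$ shows that at most $RD$ of the remaining matches have a partner of level $\ell$. That partner is cheap in phase $K$. By (2) and (5), she is worth at most $2^{\ell-K}\delta t_KV_i^K/\varepsilon$ to $i$. Summing over $\ell$, the remaining expensive matches are worth at most
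$$2^{1-H}RD\,\delta t_KV_i^K/\varepsilon\le\varepsilon W.$$

We have deleted a constant number of matches, and what remains of $X_{i'}$ is worth at most $(1+68\varepsilon)W$ to $i$. Since
$$\frac{\omega_i-7\varepsilon}{1+68\varepsilon}\ge\omega_i-75\varepsilon,$$
inequality (9) and the choice of $\varepsilon$ give Property 1.

**Efficiency.** Take $c>Rt_1$ and $c\ge6R\Lambda/\delta$. Consider the end of round $T\ge cn$, and define $K$ as above. Then $K\ge1$ and
$$T\le R(t_1+\dots+t_{K+1})\le6Rt_K.$$
It follows that $\tau_K\ge\Lambda n$, so every agent is cheap in phase $K$. By (2), we have $v_i\le V_i^Kp^K/\varepsilon$. In particular, $V_i^K>0$ whenever $v_i\not\equiv0$. By (9), we have $v_i(X_i)\ge\varepsilon Rt_KV_i^K$. Every agent has exactly $T$ matches in $X'$, so
$$\sum_{i\in S:\ v_i\not\equiv0}\frac{v_i(X'_i)}{v_i(X_i)}\le\frac{\sum_{i\in S}p^K\cdot X'_i}{\varepsilon^2Rt_K}\le\frac{T\Lambda n}{\varepsilon^2Rt_K}\le\frac{6\Lambda}{\varepsilon^2}\,n.$$
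Property 2 follows once $c\ge6\Lambda/\varepsilon^2$. $\square$

## 4 Counterexamples

We now show that the condition in Theorem 3.1 cannot be replaced by any bound on $\alpha+\beta$ larger than 1. In the market below, each match is liked by exactly one of its two participants. So the two sides' average utilities add up to the average bundle size. Yet early in any schedule, almost every agent sees a bundle of at least roughly average size that she likes entirely.

**Theorem 4.1.** *For every sufficiently large $n$, there is a market with $\{0,1\}$ valuations that has the following property. If $\alpha,\beta\in(0,1]$ satisfy $\kappa:=\alpha+\beta-1>0$, then every $(\alpha,\beta)$-EF$c$-over-time schedule has*
$$c\ge\frac{\kappa^2\log_2n}{56}-2.$$
*In particular, EF1-over-time is not always achievable.*

The schedule need not be in rounds. By the observation in Section 2, the same bound, less one, holds when fairness is required only at the ends of rounds.

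*Proof.* For each pair $(i,j)\in N\times M$, toss an independent fair coin to choose which of the two likes the other. Set $v_i(j)=1$ if $i$ likes $j$, and $v_i(j)=0$ otherwise. Let $d=\lfloor\frac14\log_2n\rfloor$ and $b=\lceil\sqrt n\rceil$. With probability tending to 1, both sides $S$ satisfy the following.

- **(P1)** For every multiset of $d$ agents from the other side, at least $n/3$ agents of $S$ value it at $d/2$ or more.
- **(P2)** For every family of $b$ pairwise disjoint sets, each of at most $d$ agents from the other side, all but at most $n/d$ agents of $S$ like every member of at least one of the sets.

For (P1), fix a multiset. By symmetry, each agent values it at $d/2$ or more with probability at least $1/2$, independently of the other agents on her side. By Hoeffding's inequality, the failure probability is at most $e^{-n/18}$. There are at most $n^d$ multisets.

For (P2), fix a family. Each agent fails independently with probability at most $(1-2^{-d})^b\le\exp(-n^{1/4})$. So more than $n/d$ agents fail with probability at most $2^n\exp(-n^{5/4}/d)$. There are at most $(n+1)^{bd}$ families. Union bounds prove both claims, and we fix a market satisfying them.

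Stop the schedule the first time some agent has $d$ matches. Let $X$ be the resulting matching, and let $zn$ be its number of matches. Each match is liked by exactly one participant, so the total utility of all $2n$ agents is $zn$. Since values are at most 1,
$$v_i(X_i)\ge\alpha\,v_i(X_{i'})-c\qquad\text{for }i,i'\in N,\tag{10}$$
and the same holds on $M$ with $\beta$.

Apply (P1) to the bundle of size $d$. Since $\alpha,\beta\ge\kappa$, at least $n/3$ agents have utility at least $\kappa d/2-c$. Hence
$$z\ge\kappa d/6-c/3.\tag{11}$$

Next, let $h$ be the $(bd^2)$-th largest bundle size in $N$. All bundles have size at most $d$, so $zn\le hn+bd^3$. For large $n$, this gives $h\ge z-1$.

Each bundle in $N$ shares a partner with at most $d(d-1)$ other bundles in $N$. So among the $bd^2$ largest bundles, we can greedily find $b$ that are pairwise disjoint. By (P2), all but at most $n/d$ agents of $N$ value one of these bundles at $h$ or more. By (10), each such agent has utility at least $\alpha h-c$. Since $\alpha h-c\le d$, the total utility of $N$ is at least
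$$n(\alpha h-c)-n\ge n(\alpha z-c-2).$$
Likewise, the total utility of $M$ is at least $n(\beta z-c-2)$.

These two totals sum to $zn$, so $\kappa z\le2c+4$. Combining this with (11) gives $c\ge\kappa^2d/14-12/7$, which implies the theorem. $\square$

## 5 Beyond the threshold

The order of growth in Theorem 4.1 is optimal for all fixed $\alpha,\beta<1$. The proof is a routine concentration argument for a cyclic schedule. Cyclic constructions also appear in [8].

**Theorem 5.1.** *For $\alpha\in[1/2,1)$, every market has a schedule in rounds that is $(\alpha,\alpha)$-EF$c$-over-time with $c=O\big(\log(2n)/(1-\alpha)\big)$.*

*Proof.* Label each side by $\mathbb Z_n$, uniformly at random. In round $T$, match $i\in N$ with $i+T\in M$. After $T$ rounds, every bundle consists of $\lfloor T/n\rfloor$ copies of the whole opposite side and a cyclic interval of $T\bmod n$ labels.

Fix for each agent a ranking of her partners consistent with her values, and call its initial segments her *top sets*. Put $\theta=(1-\alpha)/2$ and $b=15\ln(2n)/\theta$.

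For a top set $Q$ and a cyclic interval $I$, the count $|I\cap Q|$ is hypergeometric with mean $\mu=|I||Q|/n$. The Chernoff bound applies to sampling without replacement [12]. So a deviation of more than $a=\theta\mu+b$ has probability at most
$$2\exp\Big(-\frac{a^2}{2\mu+a}\Big)\le2e^{-\theta b/3}=2(2n)^{-5}.$$
There are at most $2n^4$ pairs $(Q,I)$, so some labeling avoids all such deviations. Fix that labeling.

Let $X$ be the matching after $T$ rounds, let $i,i'$ be on the same side, and let $Q$ be a top set of $i$. Write $X_i(Q)$ for the number of matches of $i$ with partners in $Q$, and put $\mu'=T|Q|/n$. Then
$$X_i(Q)\ge(1-\theta)\mu'-b,\qquad X_{i'}(Q)\le(1+\theta)\mu'+b.$$
Since $\alpha(1+\theta)\le1-\theta$ and $\alpha\ge1/2$, it follows that $X_i(Q)\ge\alpha\,(X_{i'}(Q)-3b)$.

Delete from $X_{i'}$ the $\lceil3b\rceil$ matches that $i$ ranks highest, or all of them if there are fewer. The remaining bundle $Z$ satisfies $X_i(Q)\ge\alpha Z(Q)$ for every top set $Q$ of $i$. The valuation $v_i$ is a nonnegative combination of the indicators of these sets, so $v_i(X_i)\ge\alpha\,v_i(Z)$. One further deletion handles the moments inside a round. $\square$

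## 6 Conclusion

For general static additive valuations, the two sides of a repeated matching market have one unit of envy-freeness to share. Any factors with sum below 1 can be maintained forever up to a constant number of matches, together with a constant approximation to each side's Nash welfare. Any factors with sum above 1 require disregarding at least logarithmically many matches.

Several questions remain. We do not know whether a constant $c$ suffices when $\alpha+\beta=1$. Our constant is very large, and it would be valuable to find the smallest $c$ that permits some constant factor. Our equilibrium comes from a fixed-point theorem, so a polynomial-time construction is also open. Finally, the proof uses the same valuations in every phase, and it would be interesting to know how much of the guarantee survives when they change over time.
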